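\documentclass[preprint,12pt]{elsarticle}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\jj}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Dop}{{\rm D}}
\newcommand{\Iop}{{\rm I}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Decay Theorems for Complex-Order Scale-Invariant Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

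\begin{abstract}
Self-similar stable processes with a complex Hurst index are obtained by integrating a white noise to a complex order. Their construction, due to Amini, Fageot, and Unser, rests on two theorems that control the outputs of complex-order derivatives and adjoint integrators. In this paper, we give a short and self-contained proof of both. Scale invariance reduces the estimate for derivatives to the two points $x=\pm1$. Taylor's formula then writes the adjoint integrator as an average of dilates of a derivative. The outcome is a single inequality that gives the behavior at the origin and at infinity for every admissible order. It also shows that the logarithmic factors in the original decay rates can be dropped.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Scale-Invariant Operators and Self-Similar Processes}

An operator ${\rm L}$ is scale-invariant of order $\gamma$ when ${\rm L}\{\varphi(T\cdot)\}=T^{\gamma}({\rm L}\varphi)(T\cdot)$ for all $T>0$. Applying such an operator to a stable white noise is a standard way of producing a self-similar process. The best-known example is fractional Brownian motion \cite{MVN}, which has stable counterparts \cite{ST}.

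In the theory of generalized random processes \cite{GV,UT}, the operator acts on test functions through its adjoint. For an $\alpha$-stable noise, one needs this adjoint to map the Schwartz space $\Sch$ continuously into $L_\alpha$. The existence of the process thus comes down to bounding a function near the origin and near infinity.

\subsection{Related Works}

Amini, Fageot, and Unser \cite{AFU} obtained such bounds for operators of complex order.\footnote{All statement numbers and comparisons refer to the arXiv version of \cite{AFU}, dated June 2022.} Their main result, Theorem 2.7, describes the adjoint integrators in five cases. Its companion, Theorem 2.3, describes the derivatives in three cases. The proofs combine an $L_1$ estimate for differences of dilates, a telescoping argument over scales, a regularity lemma for Taylor quotients, and an analysis of the origin by incomplete gamma functions (Lemmas 4.1--4.3 and 4.5 there).

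The closest precursor is the work of Sun and Unser \cite{SU}, who treat real non-integer orders and $p\geq1$ in any dimension. The idea of using the integral form of the Taylor remainder of $\widehat\varphi$, which is a superposition of dilates, appears in their paper, and we borrow it. Their decay estimates go through the theory of homogeneous distributions and a convolution estimate on three regions, with a further reduction for multipliers of positive degree. In place of these steps we use a cutoff and an integration by parts, a classical device for kernel estimates (see \cite[Ch.~VI, \S4]{Stein}).

\subsection{Contributions and Outline}

The two tools just mentioned are known. Our contribution is to combine them so that the order of the operator calls for no case distinction.

\begin{enumerate}
\item \textit{One estimate for all orders.} We prove Theorems 2.3 and 2.7 of \cite{AFU} using only calculus and basic properties of the Fourier transform. After a change of scale, the adjoint integrator is bounded by the elementary integral $\int_0^1(t+|x|)^{\real(\gamma)-k-1}\dd t$. The different regimes appear only when this integral is evaluated.

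\item \textit{Sharper conclusions.} No logarithm is lost at infinity when $\real(\gamma)$ is an integer. The constants are continuous seminorms of the test function, which gives the continuity into $L_p$ needed for the random processes. We also determine when the critical singularity at the origin is present.
\end{enumerate}

Section~\ref{sec:op} contains the statements, and Section~\ref{sec:proc} applies them to stable processes. Two lemmas are proved in Section~\ref{sec:lem} and the theorems in Section~\ref{sec:proofs}. Section~\ref{sec:concl} concludes.

\section{Complex Fractional Operators and their Properties}\label{sec:op}

\subsection{Construction of the Operators}

Functions are complex-valued, the pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\N=\{1,2,\dots\}$. We write $\widehat\varphi(\omega)=\int_\R\varphi(x)\ee^{-\jj\omega x}\dd x$ and $\check\varphi=\mathcal F^{-1}\varphi$. The exponent $p$ ranges over $]0,\infty]$, with $1/\infty=0$. For $a,b,\gamma\in\C$, set $\beta=\real(\gamma)$ and
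\[
h^\gamma_{a,b}(\omega)=\begin{cases} a\,\omega^\gamma, & \omega>0,\\ b\,|\omega|^\gamma, & \omega<0.\end{cases}
\]
The following operators are those of \cite{AFU}.

\begin{definition}[\bf Complex-order derivatives]
For $\beta>-1$ and $\varphi\in\Sch$,
\begin{equation}\label{eq:D}
(\Dop^\gamma_{a,b}\varphi)(x)=\frac1{2\pi}\int_\R h^\gamma_{a,b}(\omega)\,\widehat\varphi(\omega)\,\ee^{\jj\omega x}\dd\omega .
\end{equation}
\end{definition}

\begin{definition}[\bf Adjoint integrators]\label{def:I}
Let $a,b\neq0$ and $\beta>0$, and let $k\geq\max(1,\lfloor\beta\rfloor)$ be an integer. For $\varphi\in\Sch$,
\begin{equation}\label{eq:I}
\Iop^{(\gamma;k)*}_{a,b}\varphi=\mathcal F^{-1}m,\qquad
m(\omega)=\frac{\widehat\varphi(\omega)-\sum_{j=0}^{k-1}\widehat\varphi^{(j)}(0)\,\omega^j/j!}{h^\gamma_{a,b}(-\omega)} .
\end{equation}
\end{definition}

We abbreviate this operator to $\Iop^*$ and put
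\[
z=k-\gamma,\qquad \lambda=\real(z)=k-\beta>-1 .
\]
Since $|m(\omega)|\leq C|\omega|^\lambda$, the inverse transform in \eqref{eq:I} is a tempered distribution. A change of variable shows that, for $T>0$,
\begin{equation}\label{eq:scale}
\Dop^\gamma_{a,b}\{\varphi(T\cdot)\}=T^{\gamma}(\Dop^\gamma_{a,b}\varphi)(T\cdot),\qquad
\Iop^*\{\varphi(T\cdot)\}=T^{-\gamma}(\Iop^*\varphi)(T\cdot).
\end{equation}

\subsection{Properties of Fractional Derivative Operators}

\begin{theorem}\label{th:D}
Let $a,b,\gamma\in\C$ with $\beta>-1$. There is a continuous seminorm $q$ on $\Sch$ such that, for every $\varphi\in\Sch$, the function $\Dop^\gamma_{a,b}\varphi$ is infinitely differentiable and
\begin{equation}\label{eq:Dbound}
\big|(\Dop^\gamma_{a,b}\varphi)(x)\big|\leq\frac{q(\varphi)}{(1+|x|)^{\beta+1}},\qquad x\in\R .
\end{equation}
In particular, $\Dop^\gamma_{a,b}:\Sch\to L_p$ is continuous for $p>\frac1{\beta+1}$. If $\gamma\in\N$ and $h^\gamma_{a,b}(\omega)\equiv d\,\omega^\gamma$, then $\Dop^\gamma_{a,b}:\Sch\to\Sch$ is continuous.
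\end{theorem}

\begin{remark}
This contains the three cases of \cite[Theorem 2.3]{AFU}, without the logarithm of case (iii), and it also covers $\beta=0$. The constant of that theorem has to be read as depending on $\varphi$, because the operator is linear.
\end{remark}

\subsection{Properties of Fractional Integration Operators}

As in \cite{AFU}, pointwise and $L_p$ statements about $\Iop^*\varphi$ refer to its restriction to $\R\setminus\{0\}$.

\begin{theorem}\label{th:I}
Let $a,b,\gamma,k$ be as in Definition~\ref{def:I}. For every $\varphi\in\Sch$, the distribution $\Iop^*\varphi$ is a continuous function on $\R\setminus\{0\}$. If $\lambda<1$, this function represents it on the whole line. There is a continuous seminorm $q$ on $\Sch$ such that
\begin{equation}\label{eq:main}
\big|(\Iop^*\varphi)(x)\big|\leq q(\varphi)\int_0^1\frac{\dd t}{(t+|x|)^{\lambda+1}},\qquad x\neq0 .
\end{equation}
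Moreover:
\begin{enumerate}[(i)]
\item $|(\Iop^*\varphi)(x)|\leq q(\varphi)\,|x|^{-\lambda-1}$ for $x\ne0$.
\item As $x\to0$, $(\Iop^*\varphi)(x)$ is $O(1)$ if $\lambda<0$, $O(\log\frac1{|x|})$ if $\lambda=0$, and $O(|x|^{-\lambda})$ if $\lambda>0$.
\item $\Iop^*:\Sch\to L_p$ is continuous whenever $\lambda<\frac1p<\lambda+1$.
\item If $h^\gamma_{a,b}(\omega)\equiv d\,\omega^k$, then $\Iop^*\varphi$ is bounded and decays faster than every power of $|x|$. Hence it lies in $L_p$ for all $p>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The cases of \cite[Theorem 2.7]{AFU} are recovered as follows. Case (i) there is $-1<\lambda<0$, case (ii) is our item (iv), case (iii) has $\lambda=0$, and cases (iv) and (v) have $\lambda>0$. The factor $1+\log|x|$ in the decay rates of cases (iii) and (v) is not needed.
\end{remark}

Case (iii) of that theorem also describes $\Iop^*\varphi$ as singular at the origin. This cannot hold for every $\varphi$, and the exact statement is the following.

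\begin{prop}\label{pr:sing}
Let $\lambda=0$, $\varphi\in\Sch$, and $\mu=\widehat\varphi^{(k-1)}(0)$.
\begin{enumerate}[(i)]
\item If $\imag(\gamma)\neq0$, then $\Iop^*\varphi$ is bounded. If $\imag(\gamma)=0$, then, as $x\to0$,
\[
(\Iop^*\varphi)(x)=\frac{\mu}{2\pi\,(k-1)!}\Big(\frac{(-1)^k}{a}-\frac1b\Big)\log\frac1{|x|}+O(1).
\]
The factor in parentheses vanishes exactly when $h^\gamma_{a,b}$ is a multiple of $\omega^k$.
\item In both cases, $\Iop^*\varphi$ extends continuously to $x=0$ if and only if $\mu=0$.
\end{enumerate}
\end{prop}

\section{Self-Similar Stable Processes with Complex Hurst Index}\label{sec:proc}

We now recover the existence and self-similarity statements of \cite[Propositions 3.2 and 3.5]{AFU}, along the same lines as there. Two classical facts are used, in this section only.
\begin{itemize}
\item For $0<\alpha\leq2$, the functional $f\mapsto\exp(-\|f\|_\alpha^\alpha)$ is positive-definite on real $L_\alpha$ \cite[Ch.~3]{ST}.
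\item A continuous positive-definite functional on a real nuclear space, equal to $1$ at the origin, is the characteristic functional of a unique probability law on the dual space (Bochner--Minlos theorem \cite{GV}).
\end{itemize}
We regard $\Sch$ as a real space. Its dual consists of the forms $\real\langle u,\cdot\rangle$ with $u\in\Sch'$. For $0<\beta<1$ we also allow $k=0$ in \eqref{eq:I}, in which case $\Iop^*=\Dop^{-\gamma}_{1/b,1/a}$.

\begin{corr}
Let $a,b\neq0$, $\beta>0$, and $0<\alpha\leq2$, with $\beta+\frac1\alpha\notin\N$. Take $k=\lfloor\beta+\frac1\alpha\rfloor$. Then $\Iop^*:\Sch\to L_\alpha$ is continuous, and there is a random element $S$ of $\Sch'$ such that\footnote{In \cite{AFU}, the process is paired with $\bar\varphi$. The two conventions differ by complex conjugation of the process.}
\begin{equation}\label{eq:CF}
\mathbb E\big[\ee^{\jj\real\langle S,\varphi\rangle}\big]=\exp\big(-\|\real(\Iop^*\varphi)\|_\alpha^\alpha\big),\qquad\varphi\in\Sch .
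\end{equation}
For all $T>0$, $S(T\cdot)$ has the law of $T^HS$, where $H=\gamma+\frac1\alpha-1$.
\end{corr}

\begin{proof}
The choice of $k$ means that $\lambda<\frac1\alpha<\lambda+1$. Continuity follows from Theorem~\ref{th:I}(iii) if $k\geq1$ and from Theorem~\ref{th:D} if $k=0$. The two facts above then provide $S$. Next, $\langle S(T\cdot),\varphi\rangle=\langle S,T^{-1}\varphi(\cdot/T)\rangle$, and \eqref{eq:scale} gives
\[
\big\|\real\big(\Iop^*\{T^{-1}\varphi(\cdot/T)\}\big)\big\|_\alpha
=\big\|\real\big(T^{\gamma-1}(\Iop^*\varphi)(\cdot/T)\big)\big\|_\alpha
=\big\|\real\big(\Iop^*\{T^H\varphi\}\big)\big\|_\alpha .
\]
Thus $S(T\cdot)$ and $T^HS$ have the same characteristic functional.
\end{proof}

\begin{remark}
Suppose that $k\leq\lceil\beta\rceil$, that is, $k-1<\beta$. The adjoint of $\Dop^\gamma_{a,b}$ is $\Dop^\gamma_{b,a}$, and the Fourier transform $h^\gamma_{a,b}(-\omega)\widehat\varphi(\omega)$ of $\Dop^\gamma_{b,a}\varphi$ has vanishing derivatives of orders $0,\dots,k-1$ at the origin. Formula \eqref{eq:I} therefore still applies to this function and yields $\Iop^*\Dop^\gamma_{b,a}\varphi=\varphi$. Substituting it in the right-hand side of \eqref{eq:CF} gives the functional of the stable white noise. This identity is the basis of the whitening statement in \cite[Proposition 3.2]{AFU}.
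\end{remark}

\section{Useful Lemmas}\label{sec:lem}

\begin{lemma}\label{lem:one}
Let $a,b,\gamma\in\C$ with $\beta>-1$. Fix an integer $N>\beta+1$ and set
\[
M(\varphi)=\max_{0\leq j\leq N}\ \sup_{\omega\in\R}\big|\omega^j\widehat\varphi^{(j)}(\omega)\big| .
\]
Then $|(\Dop^\gamma_{a,b}\varphi)(\pm1)|\leq C\,M(\varphi)$ for all $\varphi\in\Sch$, with $C$ independent of $\varphi$.
\end{lemma}

\begin{proof}
Write $h=h^\gamma_{a,b}$ and fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. The function $(1-\chi)h\widehat\varphi$ belongs to $\Sch$, so $N$ integrations by parts give
\[
2\pi(\Dop^\gamma_{a,b}\varphi)(\pm1)=\int_\R\chi h\widehat\varphi\,\ee^{\pm\jj\omega}\dd\omega
+(\pm\jj)^N\int_{|\omega|\geq1}\big[(1-\chi)h\widehat\varphi\big]^{(N)}\ee^{\pm\jj\omega}\dd\omega .
\]
The first term is at most $\|\chi h\|_1M(\varphi)$ in modulus, and $\|\chi h\|_1<\infty$ because $\beta>-1$. For $|\omega|\geq1$ and $0\le j\le N$, we have $|[(1-\chi)h]^{(j)}|\leq C|\omega|^{\beta-j}$ and $|\widehat\varphi^{(N-j)}|\leq M(\varphi)|\omega|^{j-N}$. By the Leibniz rule, the second integrand is bounded by $CM(\varphi)|\omega|^{\beta-N}$, which is integrable on $|\omega|\geq1$.
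\end{proof}

\begin{lemma}\label{lem:E}
For $\lambda>-1$ and $x\neq0$, let $E(x)=\int_0^1(t+|x|)^{-\lambda-1}\dd t$. Then
\[
E(x)\leq|x|^{-\lambda-1}\qquad\text{and}\qquad
E(x)\leq\begin{cases}1/|\lambda|, & \lambda<0,\\ \log(1+1/|x|), & \lambda=0,\\ |x|^{-\lambda}/\lambda, & \lambda>0.\end{cases}
\]
Consequently, $E\in L_p$ if $\lambda<\frac1p<\lambda+1$, and $E$ is locally integrable if $\lambda<1$.
\end{lemma}

\begin{proof}
For the first bound, drop $t$ from the integrand. For the second, drop $|x|$ if $\lambda<0$, evaluate the integral if $\lambda=0$, and extend it to $]0,\infty[$ if $\lambda>0$. Integrability follows from the first bound on $|x|\geq1$ and the second on $|x|\leq1$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:D}}

Each function $\omega^jh^\gamma_{a,b}\widehat\varphi$ with $j\geq0$ is integrable. Hence $\Dop^\gamma_{a,b}\varphi$ is smooth and bounded by $\|h^\gamma_{a,b}\widehat\varphi\|_1$. The Fourier transform of $\varphi(T\cdot)$ is $T^{-1}\widehat\varphi(\cdot/T)$, so $M(\varphi(T\cdot))=T^{-1}M(\varphi)$. By \eqref{eq:scale} and Lemma~\ref{lem:one},
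\[
T^{\beta}\big|(\Dop^\gamma_{a,b}\varphi)(\pm T)\big|=\big|\Dop^\gamma_{a,b}\{\varphi(T\cdot)\}(\pm1)\big|\leq C\,T^{-1}M(\varphi),\qquad T>0 .
\]
This proves \eqref{eq:Dbound} with $q(\varphi)=2^{\beta+1}\big(CM(\varphi)+\|h^\gamma_{a,b}\widehat\varphi\|_1\big)$, and the $L_p$ claim follows. If $h^\gamma_{a,b}(\omega)\equiv d\,\omega^\gamma$ with $\gamma\in\N$, the operator is a multiple of the ordinary $\gamma$th derivative, which is continuous on $\Sch$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:I}}

The quotient $\tilde h(\omega)=\omega^k/h^\gamma_{a,b}(-\omega)$ equals $h^z_{1/b,\,(-1)^k/a}(\omega)$. Define
\[
g=\Dop^{z}_{1/b,\,(-1)^k/a}\big\{(-\jj x)^k\varphi\big\},\qquad\text{so that}\qquad \widehat g=\tilde h\,\widehat\varphi^{(k)} .
\]
Since $\real(z)=\lambda>-1$, Theorem~\ref{th:D} shows that $g$ is smooth and that $|g(u)|\leq q(\varphi)(1+|u|)^{-\lambda-1}$ for a continuous seminorm $q$. Putting $u=x/t$, we get
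\begin{equation}\label{eq:key}
\big|t^{-z-1}g(x/t)\big|\leq\frac{q(\varphi)}{(t+|x|)^{\lambda+1}},\qquad t>0,\ x\in\R .
\end{equation}

Let $w(t)=(1-t)^{k-1}/(k-1)!$, which lies between $0$ and $1$ on $[0,1]$. Taylor's formula and the homogeneity of $\tilde h$ give
\begin{equation}\label{eq:taylor}
m(\omega)=\tilde h(\omega)\int_0^1w(t)\,\widehat\varphi^{(k)}(t\omega)\,\dd t=\int_0^1w(t)\,t^{-z}\,\widehat g(t\omega)\,\dd t .
\end{equation}
Inverting the Fourier transform under the integral sign, we obtain
\begin{equation}\label{eq:avg}
(\Iop^*\varphi)(x)=\int_0^1w(t)\,t^{-z-1}g(x/t)\,\dd t .
\end{equation}
To justify this step, let $\theta\in\Sch$. The last integrand in \eqref{eq:taylor} is bounded by $C|\omega|^\lambda$ uniformly in $t$, so Fubini's theorem yields
\[
\langle\Iop^*\varphi,\theta\rangle=\langle m,\check\theta\rangle=\int_0^1w(t)\int_\R t^{-z-1}g(x/t)\,\theta(x)\,\dd x\,\dd t .
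\]
By \eqref{eq:key}, these two integrals can be exchanged whenever $E\theta\in L_1$. By Lemma~\ref{lem:E}, this is so if $\theta$ vanishes near $0$, and for every $\theta$ if $\lambda<1$. Hence \eqref{eq:avg} holds on $\R\setminus\{0\}$, and on $\R$ if $\lambda<1$.

Inserting \eqref{eq:key} in \eqref{eq:avg} gives \eqref{eq:main} and, by dominated convergence, continuity at every $x\neq0$. Items (i)--(iii) now follow from Lemma~\ref{lem:E}.

In item (iv), we have $z=0$ and $\tilde h$ is constant, so $|g(u)|=|u^k\varphi(u)/d|$. The substitution $u=|x|/t$ in \eqref{eq:avg} gives
\[
|(\Iop^*\varphi)(x)|\leq\frac1{|d|}\int_{|x|}^\infty u^{k-1}\big|\varphi(u\sign x)\big|\,\dd u ,
\]
which is bounded and rapidly decreasing. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pr:sing}}

Here $z=-\jj\imag(\gamma)$. By Theorem~\ref{th:I}(i), $\Iop^*\varphi$ is bounded outside every neighborhood of $0$.

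(i) Let $0<|x|<1$. By \eqref{eq:key}, the range $t<|x|$ contributes at most $q(\varphi)$ to \eqref{eq:avg}. For $|x|\leq t\leq1$, the smoothness of $w$ and $g$ gives $w(t)g(x/t)=w(0)g(0)+O(t+|x|/t)$. As $\int_{|x|}^1(t+|x|/t)\,\dd t/t\leq2$, we find
\[
(\Iop^*\varphi)(x)=\frac{g(0)}{(k-1)!}\int_{|x|}^1t^{-z-1}\dd t+O(1).
\]
If $z\neq0$, the integral equals $(|x|^{-z}-1)/z$ and is bounded. If $z=0$, it equals $\log\frac1{|x|}$, and
\[
2\pi g(0)=\frac1b\int_0^\infty\widehat\varphi^{(k)}+\frac{(-1)^k}{a}\int_{-\infty}^0\widehat\varphi^{(k)}=\mu\Big(\frac{(-1)^k}{a}-\frac1b\Big).
\]
Finally, $h^k_{a,b}$ is a multiple of $\omega^k$ if and only if $b=(-1)^ka$.

(ii) The function $m$ is bounded, and \eqref{eq:I} shows that
\[
m(\omega)=-\frac{\mu}{(k-1)!}\,\frac{\tilde h(\omega)}{\omega}+O(\omega^{-2}),\qquad|\omega|\to\infty .
\]
If $\mu=0$, then $m\in L_1$ and $\Iop^*\varphi$ is continuous. If $\mu\neq0$, choose $\theta\in\Sch$ with $\check\theta\in C_c^\infty(]0,\infty[)$ and $\int_0^\infty\omega^{z-1}\check\theta(\omega)\dd\omega=1$. Then $\int_\R\theta=0$ and, as $\varepsilon\to0^+$,
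\[
\int_\R(\Iop^*\varphi)(\varepsilon x)\,\theta(x)\,\dd x=\int_\R m(\omega)\,\check\theta(\varepsilon\omega)\,\dd\omega=-\frac{\mu\,\varepsilon^{-z}}{b\,(k-1)!}+O(\varepsilon).
\]
If $\Iop^*\varphi$ extended continuously to $0$, it would be bounded, and the left-hand side would tend to $0$ by dominated convergence. This is impossible because $|\varepsilon^{-z}|=1$. \hfill$\blacksquare$

\section{Conclusion}\label{sec:concl}

We derived the two decay theorems of \cite{AFU} from a bound at $x=\pm1$ and the averaging formula \eqref{eq:avg}. Integer, fractional, and complex orders are handled by the same computation, and the resulting inequality \eqref{eq:main} suffices to construct the self-similar stable processes with complex Hurst index. We did not revisit the impulse responses of the operators, nor the stationarity and Sobolev regularity of the processes, which are studied in \cite{AFU}.

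\begin{thebibliography}{9}

\bibitem{MVN} B.~B. Mandelbrot, J.~W. Van Ness, Fractional Brownian motions, fractional noises and applications, SIAM Rev. 10 (1968) 422--437.

\bibitem{ST} G.~Samorodnitsky, M.~S. Taqqu, Stable Non-Gaussian Random Processes, Chapman \& Hall, 1994.

\bibitem{GV} I.~M. Gelfand, N.~Ya. Vilenkin, Generalized Functions, Vol.~4: Applications of Harmonic Analysis, Academic Press, 1964.

\bibitem{UT} M.~Unser, P.~D. Tafti, An Introduction to Sparse Stochastic Processes, Cambridge University Press, 2014.

\bibitem{AFU} A.~Amini, J.~Fageot, M.~Unser, Complex-order scale-invariant operators and self-similar processes, Appl. Comput. Harmon. Anal. 72 (2024) 101656; arXiv:2206.10688.

\bibitem{SU} Q.~Sun, M.~Unser, Left-inverses of fractional Laplacian and sparse stochastic processes, Adv. Comput. Math. 36 (2012) 399--441; arXiv:1009.2651.

\bibitem{Stein} E.~M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.

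\end{thebibliography}

\end{document}
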